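\documentclass[aps,prb,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Avalanche mixing in a rotating 2D drum of arbitrary filling:\\
rounded resonances and power-law relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The avalanche mixing problem is solved for a drum in which both the avalanche angle $\delta$ and the offset $h$ of the free surface from the axis are nonzero. At every filling the dynamics reduces to a linear difference equation with explicit coefficients. Near half filling we derive the mixing time with a relative error $O(\delta+|h|)$, uniformly in $h/\delta$. This formula holds below half filling, and also above it if the positions of the free surface repeat within one mixing time. It contains the known laws for $h=0$ and for $\delta=0$, and it cuts the infinite peaks at $\delta=\pi/k$ down to a height of order $1/(\delta|h|)$. Above half filling the mixing time is finite if and only if $\delta/\pi$ is rational. For almost every $\delta$ the relaxation follows the law $t^{-2+o(1)}$, and its leading term is found exactly. If $\delta/2\pi$ has a large denominator $q$, the inverse mixing time is at most $(2+o(1))\ln q/(q\delta)$, and this bound is attained.
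\end{abstract}

\maketitle

Mixing by separate avalanches in a slowly turned drum \cite{metcalfe,dor1,dor2,peratt,elperin,dor3,mendes} can be described by a geometric model with only two parameters. These are the angle $\delta$ swept by one avalanche and the distance $h$ between the free surface and the axis. The analytical solutions known to us lie on the two axes of the $(\delta,h)$ plane. Here the model is solved away from these axes.

We begin with the model \cite{metcalfe}. The drum is the unit disc, and the time $t$ is the angle through which it has turned. An avalanche occurs after each turn by $\delta$, the excess of the marginal stability angle over the repose angle. In polar coordinates $(\rho,\varphi)$ attached to the drum, the material after the $m$-th avalanche ($t=m\delta$) occupies the region
\begin{equation}
M_m=\{\rho<1,\ \rho\cos(\varphi-m\delta)<h\}.
\end{equation}
The drum is half filled for $h=0$, less than half filled for $h<0$, and more than half filled for $h>0$. We take $0<\delta<\pi$ and $|h|<\cos(\delta/2)$, so that successive free surfaces cross inside the drum. The $m$-th avalanche removes the wedge $A_m=M_{m-1}\setminus M_m$ and deposits it, uniformly mixed, in the wedge $B_m=M_m\setminus M_{m-1}$. Nothing else moves relative to the drum. The grains are infinitely small and are either black or white. The concentration of black grains is $c_{\rm in}(\rho,\varphi)\in[0,1]$ at $t=0$, and its value in the newly formed wedge $B_m$ is $c_m$.

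The region $W_m=M_0\cap\dots\cap M_m$ has not been touched by the first $m$ avalanches. Its limit $W_\infty$ is the core, which never mixes. Let $c_\infty$ be the mean of $c_{\rm in}$ over $M_0\setminus W_\infty$, and let $c$ be the concentration field after the $m$-th avalanche. The distance from the uniform mixture and the mixing time $\tau$ are defined by
\begin{equation}
D_m=\int_{M_m\setminus W_\infty}|c-c_\infty|,\qquad
\tau^{-1}=\inf_{c_{\rm in}}\ \liminf_{m\to\infty}\frac{-\ln D_m}{m\delta}.
\end{equation}

For $\delta\to0$, Dorogovtsev reduced the problem to a delay equation and found exponential relaxation for $h\neq0$ \cite{dor1,dor2}. For $h=0$ and finite $\delta$ he obtained a three-term recurrence and solved it in a continuum approximation, which he checked against the characteristic roots \cite{dor3}. Near the origin of the plane the two answers are
\begin{equation}
\label{known}
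\tau^{-1}\simeq\frac{16}{\pi}h^2\Big(\ln\frac1{|h|}-\frac52\Big)\quad(\delta=0),
\qquad
\tau^{-1}\simeq\frac2\pi\,\delta^2a(1-a)\quad(h=0),
\end{equation}
where $a=\pi/\delta-[\pi/\delta]$ and $[\,\cdot\,]$ is the integer part. The second expression vanishes at $\delta=\pi/k$ for integer $k$. Resonances of this kind had been seen numerically by Peratt and Yorke \cite{peratt}. Dorogovtsev and Mendes later showed, by simulating the half filled drum, that fluctuations of $\delta$ suppress them \cite{mendes}.

Below we obtain the exact equation for all $\delta$ and $h$, Eq.~(\ref{main}). From it we derive the mixing time near half filling, Eq.~(\ref{result}), which includes both laws (\ref{known}). We then show that for $h>0$ the relaxation is not exponential unless $\delta/\pi$ is rational. The law that holds instead is Eq.~(\ref{power}), and the mixing time at the rational values obeys Eq.~(\ref{rational}).

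All coefficients can be expressed through the areas $S_m$ of the regions $W_m$. On the circle of radius $\rho$, the points outside $M_k$ form an arc centered at $k\delta$. Its angular length is $v(\rho)=2\arccos(h/\rho)$ for $\rho>|h|$. For $\rho<|h|$ it is $0$ if $h>0$ and $2\pi$ if $h<0$. The points $0,\delta,\dots,m\delta$ divide the circle into $m+1$ gaps $g$, and the arcs leave uncovered a part $(g-v)_+$ of each gap, where $x_+=\max(x,0)$. Hence
\begin{equation}
\label{gaps}
S_m=\sum_{\rm gaps}G(g),\qquad G(g)=\int_0^1\big(g-v(\rho)\big)_+\,\rho\,d\rho .
\end{equation}
The function $G$ is convex and $G(0)=0$. With $\theta=\arccos h$, integration gives
\begin{equation}
\label{G}
G(g)=\frac{(g-2\theta)_+}{2}+
\begin{cases}
h^2\tan\min(g/2,\theta), & h>0,\\
0,& h=0,\\
h^2\{\tan\theta-\tan\max(g/2,\theta)\}, & h<0.
\end{cases}
\end{equation}

Every wedge has the area $b=S_0-S_1=\delta/2-h^2\tan(\delta/2)$. Let $Q_j$ be the fraction of a deposited wedge that stays in place during the next $j$ avalanches. For $B_1$ this part is $(M_1\cap\dots\cap M_{j+1})\setminus M_0$. By rotational symmetry its area is $S_j-S_{j+1}$, an identity familiar from Kac's theory of return times \cite{kac}. Let $\alpha_j$ and $\beta_j$ be the distances from the point $0$ to the nearest of the points $\delta,\dots,(j+1)\delta$ in the positive and negative directions. Adding the point $0$ to this set splits one gap, so
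\begin{equation}
\label{Q}
bQ_j=S_j-S_{j+1}=K(\alpha_j,\beta_j),\qquad
K(\alpha,\beta)=G(\alpha+\beta)-G(\alpha)-G(\beta).
\end{equation}
If one of the points coincides with $0$, then $Q_j=0$. The fraction of a wedge that falls again exactly $j$ avalanches later is $p_j=Q_{j-1}-Q_j\ge0$, and $\sum_{j\ge1}p_j=1$. The wedge $A_m$ consists of such parts of earlier wedges and of the fresh region $W_{m-1}\setminus W_m$. Therefore
\begin{equation}
\label{main}
c_m=\sum_{j=1}^{m-1}p_j\,c_{m-j}+\frac1b\int_{W_{m-1}\setminus W_m}c_{\rm in}.
\end{equation}
At $h=0$ one has $S_j=(\pi-j\delta)_+/2$. Then the only weights are $1-a$ at $j=[\pi/\delta]$ and $a$ at $j=[\pi/\delta]+1$, and Eq.~(\ref{main}) becomes the recurrence of Ref.~\cite{dor3}.

The region $M_m$ is the disjoint union of $W_m$ and of the remnants of $B_m,\dots,B_1$. Put $u_m=c_m-c_\infty$. Conservation of the black fraction and the definition of $D_m$ give
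\begin{align}
\label{cons}
&b\sum_{j=0}^{m-1}Q_ju_{m-j}=-w_m,\qquad w_m=\int_{W_m\setminus W_\infty}(c_{\rm in}-c_\infty),\\
\label{D}
&D_m=b\sum_{j=0}^{m-1}Q_j|u_{m-j}|+\int_{W_m\setminus W_\infty}|c_{\rm in}-c_\infty| .
\end{align}
The generating functions $P(z)=\sum p_jz^j$ and $Q(z)=\sum Q_jz^j$ satisfy $1-P(z)=(1-z)Q(z)$ and $Q(1)=(S_0-S_\infty)/b$. In particular, $Q$ has no zeros in $|z|<1$.

Suppose that $h\le0$ or that $\delta/\pi$ is rational. Then $S_m=S_\infty$ for large $m$, so $Q(z)$ and $\sum w_mz^m$ are polynomials. By Eq.~(\ref{cons}), the function $\sum u_mz^m$ can have poles only at the zeros of $Q$. Every zero is a pole when the black grains initially fill $A_1$, because Eq.~(\ref{main}) then gives $\sum c_mz^m=z/(1-P(z))$. With Eq.~(\ref{D}) this yields
\begin{equation}
\label{zeros}
\tau^{-1}=\delta^{-1}\ln\min\{|z|:\ Q(z)=0\}.
\end{equation}

We now evaluate Eq.~(\ref{zeros}) for small $\varepsilon=\delta+|h|$. Let $f(x)=(x-[x])(1-x+[x])$, and define
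\begin{equation}
\label{Gamma}
\Gamma=\frac2\pi\left\{\delta^2\,\Phi\Big(a,\frac{2h}{\delta}\Big)
+8h^2\Big(\ln\frac1{|h|}-\frac52\Big)\right\},\qquad
\Phi(a,\kappa)=\int_0^1f\Big(a+\frac\kappa\rho\Big)\,2\rho\,d\rho .
\end{equation}
We prove that
\begin{equation}
\label{result}
\tau^{-1}=\Gamma\,\{1+O(\delta+|h|)\}
\end{equation}
in two cases: for $h\le0$, and for $h>0$ if $\delta/2\pi$ is a fraction whose denominator $q$ obeys $q\delta\Gamma\le1$. The error constant is absolute, and no restriction is placed on $a$ or on $h/\delta$. In the proof, all estimates $O(\cdot)$ and $o(\cdot)$ are uniform as $\varepsilon\to0$. If $h=a=0$, then $Q$ has zeros on the unit circle and both sides of Eq.~(\ref{result}) vanish, so we leave this case out.

For $\rho>|h|$, the arc of the circle of radius $\rho$ that lies in the material has the angular length
\[
\ell=2\pi-v=\pi+y,\qquad y=2\arcsin(h/\rho).
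\]
Choose $\rho$ at random in $(|h|,1)$ with the density $2\rho/(1-h^2)$. Let $L$ be one of the two multiples of $\delta$ adjacent to $\ell$, chosen at random so that its conditional mean is $\ell$. With $\Lambda(x)=(1-|x|)_+$, the distribution of $L$ is
\[
\tilde p_j={\rm Prob}(L=j\delta)=\langle\Lambda(j-\ell/\delta)\rangle .
\]
The second difference of $(\ell-j\delta)_+$ in $j$ is $\delta\Lambda(j-\ell/\delta)$, and $bp_j=S_{j-1}-2S_j+S_{j+1}$. For $h\le0$, Eq.~(\ref{gaps}) reads $S_j=\int_{|h|}^1(\ell-j\delta)_+\rho\,d\rho$. Hence
\begin{equation}
\label{ptilde}
bp_j=\tilde b\,\tilde p_j,\qquad \tilde b=\delta(1-h^2)/2,
\end{equation}
for all $j\ge1$.

For $h>0$ and $j\delta\le2\pi$ we have $S_j=jG(\delta)+G(2\pi-j\delta)$. This differs from the preceding integral by a linear function of $j$. So Eq.~(\ref{ptilde}) holds for $1\le j<N$, where $N=[2\pi/\delta]$. The remaining weights are small:
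\[
b\sum_{j\ge N}p_j=K(\delta,2\pi-N\delta)=O(h^2\delta^3),\qquad
\sum_{j\ge N}\tilde p_j\le{\rm Prob}\Big(\rho<\frac{h}{\cos\delta}\Big)=O(h^2\delta^2).
\]
They vanish for $j>q+1$. Write $z=e^{\lambda\delta}$ with $\lambda=\gamma+i\omega$ and $|\omega|\le\pi/\delta$. If $\gamma\le2\Gamma$, the condition $q\delta\Gamma\le1$ gives $|z|^{q+1}\le e^4$. Comparing the sums $\sum bp_j(z^j-1)$ and $\sum\tilde b\tilde p_j(z^j-1)$, we find in both cases that the equation $P(z)=1$ takes the form
\begin{equation}
\label{char}
e^{\lambda\mu}\chi(\lambda)=1+E(\lambda),\qquad
\mu=\langle L\rangle,\quad Y=L-\mu,\quad\chi(\lambda)=\langle e^{\lambda Y}\rangle .
\end{equation}
Here $E$ is analytic, and $E=O(h^2\delta^2)$ for $\gamma\le2\Gamma$. For $h\le0$ it is zero.

We need a few moments. From $y=2h/\rho+O(|h|^3/\rho^3)$ and $\sin^2y=4(h/\rho)^2(1-h^2/\rho^2)$ one finds
\begin{equation}
\label{moments}
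\begin{aligned}
&\bar y\equiv\langle y\rangle=4h+O(h^2),\qquad
\langle y^2\rangle=8h^2\ln(1/|h|)+O(h^2),\qquad
\langle|y|^3\rangle=O(h^2),\\
&\langle\sin^2y\rangle=8h^2\ln(1/|h|)-4h^2+O(|h|^3).
\end{aligned}
\end{equation}
The rounding error $\xi=L-\ell$ satisfies $|\xi|\le\delta$. At fixed $\rho$ it has mean zero and variance $\delta^2f(a+y/\delta)$. Since $|f'|\le1$, replacing $y$ by $2h/\rho$ changes the average of this variance by $O(\delta|h|^3\langle\rho^{-3}\rangle)=O(\delta h^2)$. Extending the integration to $\rho<|h|$ and dropping the factor $1-h^2$ costs $O(\delta^2h^2)$. Thus
\begin{equation}
\label{xi}
\langle\xi^2\rangle=\delta^2\Phi(a,2h/\delta)+O(\delta h^2).
\end{equation}
Let $V=\langle Y^2\rangle=\langle(y-\bar y)^2\rangle+\langle\xi^2\rangle$. The logarithm in Eq.~(\ref{moments}) ensures that $h^2=o(V)$. Consequently
\begin{equation}
\label{V}
V=\frac\pi2\Gamma\,(1+o(1))=O(\varepsilon),\qquad
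\langle|Y|^3\rangle=O(h^2+\delta V)=o(V),\qquad \mu=\pi+O(|h|),
\end{equation}
and $E=o(V)$.

We look for all roots of Eq.~(\ref{char}) with $0\le\gamma\le2\Gamma$, and first exclude those with $|\omega|\ge5$. The density of $\ell$ is proportional to $\sin(\ell/2)/|\cos(\ell/2)|^3$ on an interval that does not contain $\pi$, so it is unimodal. The weights $\tilde p_j$ are obtained from it by two moving averages over a window $\delta$, and such averages preserve unimodality. (For $h=0$ there are just two adjacent weights.) The level sets of the sequence $\tilde p_j$ are therefore nested intervals. The overlap of two nested intervals cannot grow as one of them is shifted away from its place. It follows, as for continuous distributions \cite{hodges}, that the difference $\Delta$ of two independent copies of $L$ has a distribution that is even and nonincreasing in $|\Delta|$. So $\Delta/\delta$ is a mixture of uniform distributions on sets $\{-J,\dots,J\}$.

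For $0<x\le\pi$ we have
\[
\sum_{k=1}^J(1-\cos kx)\ge\frac2{\pi^2}\sum_{k=1}^J\min(1,k^2x^2).
\]
This holds term by term if $Jx\le\pi$. If $Jx>\pi$, the left side equals $J+\frac12-\sin((J+\frac12)x)/(2\sin\frac x2)$, which is at least $J-\pi/(2x)\ge J/2$. Take $x=|\omega|\delta$. For $5\le|\omega|\le\pi/\delta$ we obtain
\[
1-|\chi(i\omega)|\ge\frac12\langle1-\cos\omega\Delta\rangle
\ge\frac1{\pi^2}\langle\min(1,25\Delta^2)\rangle
\ge\frac1{\pi^2}\langle25\Delta^2-125|\Delta|^3\rangle
=\frac{50}{\pi^2}V+o(V).
\]
On the other hand,
\[
|e^{\lambda\mu}\chi(\lambda)|\le|\chi(i\omega)|+\langle e^{\gamma L}-1\rangle\le|\chi(i\omega)|+4V+o(V).
\]
Since $50/\pi^2>5$, the modulus of the left side of Eq.~(\ref{char}) is below $1-V$ for small $\varepsilon$. There is thus no root with $|\omega|\ge5$.

For $|\omega|\le5$ and $|\gamma|\le2\Gamma$, Eq.~(\ref{V}) gives $\chi(\lambda)=1-\omega^2V/2+o(V)$. A root must then satisfy $e^{\lambda\mu}=1+\omega^2V/2+o(V)$, that is,
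\[
\lambda=\lambda_k+o(V),\qquad\lambda_k=k^2\Gamma+2\pi ik/\mu ,
\]
with an integer $k$. The bound $\gamma\le2\Gamma$ leaves only $k=0,\pm1$. In each of the three discs $|\lambda-\lambda_k|\le\Gamma/2$ one has $e^{\lambda\mu}\chi-1-E=\mu(\lambda-\lambda_k)+o(V)$. By Rouch\'e's theorem, each disc contains exactly one root. For $k=0$ it is $z=1$, which is not a zero of $Q$. Hence the minimum in Eq.~(\ref{zeros}) is attained at the conjugate pair $k=\pm1$.

It remains to locate the root with $k=1$ more precisely. It lies within $O(\varepsilon)$ of $2i$, and $\chi'(\lambda)=\langle Y(e^{\lambda Y}-1)\rangle=O(V)$ in that neighborhood. Also $\chi(2i)=1+O(V)$. Taking moduli in Eq.~(\ref{char}), and then expanding in $\xi$, we get
\[
\gamma\mu=\langle1-\cos2Y\rangle+O(\varepsilon V)
=\langle1-\cos2(y-\bar y)\rangle+2\langle\xi^2\rangle+O(\varepsilon V).
\]
By Eq.~(\ref{moments}), $\langle\sin2y\rangle=8h+O(h^2)$, and
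\[
\langle1-\cos2(y-\bar y)\rangle
=1-(1-2\langle\sin^2y\rangle)\cos2\bar y-\langle\sin2y\rangle\sin2\bar y
=16h^2\Big(\ln\frac1{|h|}-\frac52\Big)+O(|h|^3).
\]
Together with Eq.~(\ref{xi}) this gives $\gamma\mu=\pi\Gamma+O(\varepsilon V)$, and Eq.~(\ref{result}) is proved.

Since $\Phi(a,0)=a(1-a)$ and $0\le\Phi\le1/4$, the laws (\ref{known}) are the two limits of Eq.~(\ref{result}). Their sum, however, is not the answer. Near a resonance put $k\delta=\pi-d$, and let $|d|\ll\delta$ and $|h|\ln(1/|h|)\ll\delta$. The inequality $|f(x)-|x||\le\min(|x|,x^2)$ reduces Eq.~(\ref{result}) to
\begin{equation}
\label{peak}
\tau^{-1}\simeq\frac{2\delta}{\pi}\int_0^1\Big|d+\frac{2h}{\rho}\Big|\,2\rho\,d\rho .
\end{equation}
At $\delta=\pi/k$ this gives $\tau^{-1}\simeq(8/\pi)\,\delta|h|$ for either sign of $h$. The rate is linear in the offset and much larger than the value for $\delta=0$. The integral is smallest when $-d$ equals the median of $2h/\rho$, which corresponds to $\rho=1/\sqrt2$. For $h<0$ the peak of $\tau(\delta)$ therefore moves to $k\delta\simeq\pi+2\sqrt2\,h$, and its height is $\pi/\{8(\sqrt2-1)\delta|h|\}$.

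We turn to a more than half filled drum. From now on $h>0$ is fixed, neither $h$ nor $\delta$ has to be small, and the constants may depend on them. By Eq.~(\ref{G}), $G'$ is continuous, $G''(g)=h^2\sin(g/2)/(2\cos^3(g/2))$ for $g<2\theta$, and $G''=0$ for $g>2\theta$. We also have
\begin{equation}
\label{K}
K(\alpha,\beta)=\int_0^\alpha\!\!\int_0^\beta G''(x+x')\,dx'\,dx\le C\alpha\beta(\alpha+\beta).
\end{equation}
So $K$ is nondecreasing in each argument. The increase is strict as long as that argument is below $2\theta$ and the other one is positive. By Eq.~(\ref{Q}), a weight $p_j$ can differ from zero only if the point $(j+1)\delta$ comes closer to $0$, from one of the two sides, than all its predecessors. In this way the continued fraction of $\delta/2\pi$ enters Eq.~(\ref{main}).

Two consecutive weights are always positive. Indeed, $\delta<2\theta$, while $\alpha_j=\delta$ and $\beta_j=2\pi-(j+1)\delta$ for $j<N$. Hence $p_{N-1}>0$. If $2\pi/\delta$ is an integer, then $N\ge3$ and $\beta_{N-2}=\delta$, so $p_{N-2}>0$. Otherwise $\alpha_N<\delta$ and $\beta_N=\beta_{N-1}>0$, so $p_N>0$. It follows that $P(z)=1$ has no solution with $|z|\le1$ except $z=1$, and therefore
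\begin{equation}
\label{nozero}
Q(z)\ne0\quad\text{for }|z|\le1 .
\end{equation}
For rational $\delta/\pi$, Eqs.~(\ref{zeros}) and (\ref{nozero}) show that $\tau$ is finite.

Let $\delta/\pi$ be irrational. The points $k\delta$ are then dense, and the core is the disc of radius $h$. At any finite time, however, the untouched region is a polygon circumscribed about this disc and cut off by the drum wall. The area of its corners is
\begin{equation}
\label{U}
U_m=S_m-S_\infty=b\sum_{j\ge m}Q_j=\sum_{\rm gaps}\Big\{G(g)-\frac{h^2g}{2}\Big\}.
\end{equation}
The summand is convex in $g$. For $g\le2\theta$ it equals $h^2\{\tan(g/2)-g/2\}\ge h^2g^3/24$. The $m+1$ gaps add up to $2\pi$, so Jensen's inequality bounds $U_m$ from below. Suppose that the fractions are initially separated, meaning that $c_{\rm in}$ takes only the values $0$ and $1$, and that $0<c_\infty<1$. Then the last term of Eq.~(\ref{D}) gives, for $m+1\ge\pi/\theta$,
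\begin{equation}
\label{lower}
D_m\ge\min(c_\infty,1-c_\infty)\,U_m,\qquad U_m\ge\frac{\pi^3h^2}{3(m+1)^2}.
\end{equation}
Thus $\tau=\infty$ for every irrational $\delta/\pi$. This argument does not need equal avalanches. It applies to any sequence of avalanche angles for which the directions of the free surface are dense. Fluctuations of $\delta$ that make them dense therefore cannot restore exponential relaxation.

To find the actual law, let $q_k$ be the denominators of the convergents of $\delta/2\pi$. We assume that
\begin{equation}
\label{dioph}
q_{k+1}\le Cq_k^{\nu}\quad\text{with }1\le\nu<2,\qquad\text{and put }s=1+2/\nu\in(2,3].
\end{equation}
For almost every $\delta$ this condition holds with every $\nu>1$. It holds with $\nu=1$ exactly when the partial quotients are bounded. The points $q_k\delta$ lie alternately on the two sides of $0$, at distances at most $2\pi/q_{k+1}$. (For these facts see Ref.~\cite{khinchin}.) If $q_k\le j+1<q_{k+1}$, then one of $\alpha_j,\beta_j$ is at most $2\pi/q_{k+1}$ and the other is at most $2\pi/q_k$. Equations (\ref{Q}), (\ref{K}) and (\ref{U}) now give
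\begin{equation}
\label{decay}
Q_j=O\big(q_k^{-2}q_{k+1}^{-1}\big)=O(j^{-s}),\qquad U_m=O(m^{1-s}).
\end{equation}

The next step follows the standard treatment of remainders in renewal theory \cite{rogozin}, and we give it in full. Write $1/Q(z)=\sum r_jz^j$. Wiener's lemma \cite{wiener} states that the reciprocal of an absolutely convergent power series without zeros in $|z|\le1$ is again absolutely convergent there. By Eq.~(\ref{nozero}), $\sum|r_j|<\infty$. The identity $(1/Q)'=-Q'/Q^2$ reads
\[
jr_j=-\sum_{i+k+l=j}iQ_i\,r_k\,r_l .
\]
All three sequences on the right are summable, and in each term one of the indices is at least $j/3$. Hence a bound $r_j=O(j^{-\sigma})$ implies $r_j=O(j^{-1-\min(\sigma,s-1)})$. Starting from $\sigma=0$ and applying this three times, we obtain $r_j=O(j^{-s})$.

Equation (\ref{cons}) gives $bu_m=-\sum_{j<m}r_jw_{m-j}$, where $|w_i|\le U_i$ and $|w_i-w_{i+1}|\le bQ_i$. For $j\le m/2$ we have $w_{m-j}=w_m+O(jm^{-s})$, and $\sum j|r_j|$ converges. The terms with $j>m/2$ contribute $O(m^{-s})$, because $\sum U_i$ converges. Finally, $w_m\sum_{j>m/2}r_j=O(m^{2-2s})=O(m^{-s})$. So $bu_m=-w_m/Q(1)+O(m^{-s})$. We insert this into Eq.~(\ref{D}) and split the sum in the same way, with $Q_j$ and $|w_i|$ in place of $r_j$ and $w_i$. For any initial state the result is
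\begin{equation}
\label{power}
\begin{aligned}
c_m-c_\infty&=-\frac{w_m}{S_0-S_\infty}+O(m^{-s}),\\
D_m&=\int_{W_m\setminus W_\infty}|c_{\rm in}-c_\infty|
+\Big|\int_{W_m\setminus W_\infty}(c_{\rm in}-c_\infty)\Big|+O(m^{-s}).
\end{aligned}
\end{equation}
By Eq.~(\ref{lower}), the remainder is smaller than $U_m$ by a power of $m$.

For example, take a thin black layer on top of white material, with a neighborhood of the core initially white. Then $w_m=-c_\infty U_m$ for large $m$, and
\begin{equation}
\label{layer}
D_m=\frac{c_\infty h^2}{12}\sum_{\rm gaps}g^3\,\{1+o(1)\}.
\end{equation}
By the three-distance theorem \cite{sos}, the gaps in this sum have at most three different lengths. For any separated initial state, Eqs.~(\ref{lower}), (\ref{decay}) and (\ref{power}) show that $D_m=t^{-2+o(1)}$ for almost every $\delta$. If the partial quotients are bounded, $t^2D_m$ stays between two positive constants.

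The last condition is also necessary. For $m=[q_{k+1}/2]$, the points $0,\delta,\dots,m\delta$ lie within $\pi/q_k$ of the vertices of a regular $q_k$-gon, all on the same side. They leave $q_k$ disjoint empty arcs of length $\pi/q_k$. The summand in Eq.~(\ref{U}) is nonnegative and superadditive, so $U_m\ge\pi^3h^2/(24q_k^2)$ for large $k$. Hence $t^2D_m$ is unbounded whenever $q_{k+1}/q_k$ is unbounded.

We return to rational $\delta/2\pi$, with reduced denominator $q$. Let $q\to\infty$ while $\delta$ tends to an admissible value $\delta_*$. We claim that
\begin{equation}
\label{rational}
\tau^{-1}\le\{2+o(1)\}\,\frac{\ln q}{q\,\delta},
\end{equation}
and that, for almost every $\delta_*$, equality holds along the convergents of $\delta_*/2\pi$.

Here $Q$ has degree $q-2$. For $j\le q-2$ both $\alpha_j$ and $\beta_j$ are at least $2\pi/q$. The integral in Eq.~(\ref{K}) then gives $Q_j\ge C^{-1}q^{-3}$. Suppose that Eq.~(\ref{rational}) fails. By Eq.~(\ref{zeros}), there are then an $\eta>0$ and a subsequence along which the functions
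\[
F_q(\zeta)=\frac{\ln|Q(e^{\zeta\ln q/q})|}{\ln q}
\]
are harmonic in the half-plane ${\rm Re}\,\zeta<2+2\eta$. They are uniformly bounded above there, because $|Q(z)|\le Q(1)\max(1,|z|^q)$ and $Q(1)\le\pi/b$. They tend to zero for real $\zeta<0$, where $1\le Q\le Q(1)$. By Harnack's inequality, a further subsequence converges to a harmonic function $F$. This function vanishes on the negative real axis. Being real analytic, it vanishes for all real $\zeta<2+2\eta$. But at $\zeta=2+\eta$ the last $[q/\ln q]$ terms of $Q$ add up to at least a constant times $q^{\eta}/\ln q$. Thus $F(2+\eta)\ge\eta$, and this contradiction proves Eq.~(\ref{rational}).

Now let $\delta_*$ satisfy Eq.~(\ref{dioph}) for every $\nu>1$, and let $\delta/2\pi$ run through the convergents of $\delta_*/2\pi$. The continued fraction of each convergent is an initial segment of that of $\delta_*/2\pi$. So the derivation of Eq.~(\ref{decay}) gives $Q_j=O(j^{-s})$ uniformly in $q$, for every $s<3$. Each $Q_j$ depends continuously on $\delta$. Hence $Q$ converges uniformly on the unit circle to the function $Q_*$ that belongs to $\delta_*$, and $Q_*$ has no zeros there by Eq.~(\ref{nozero}). Fix a small $\eta>0$, choose $s>3-\eta$, and put $R=e^{(2-\eta)\ln q/q}$. Splitting the sum at $j=q/\ln^2q$, we find for $1\le|z|\le R$
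\[
|Q(z)-Q(z/|z|)|\le\sum_jQ_j(R^j-1)
=O\Big(\frac1{\ln q}\Big)+O\Big(\Big(\frac{q}{\ln^2q}\Big)^{1-s}q^{2-\eta}\Big)\to0 .
\]
For large $q$ there are therefore no zeros in $|z|\le R$. Since $\eta$ is arbitrary, Eq.~(\ref{rational}) becomes an equality.

At fixed $h>0$, the dependence $\tau^{-1}(\delta)$ thus resembles Thomae's function. It is positive and discontinuous at every rational $\delta/\pi$, and it is zero and continuous at every irrational one. At $h=0$, in contrast, the points where mixing fails are the rational values $\delta=\pi/k$. We have not determined how Eq.~(\ref{result}) crosses over to the behavior (\ref{rational}) once $q\delta\Gamma$ exceeds $1$.

Of these effects, the rounding of the resonances should be the easier one to observe. In the experiment of Ref.~\cite{metcalfe}, $\delta$ was about $8^\circ$. For the nearby resonance $\delta=\pi/22$, Eq.~(\ref{peak}) shows that an offset of only $0.3\%$ of the radius reduces $\tau$ from infinity to roughly $150$ turns. A search for the resonances therefore requires close control of the filling as well as of $\delta$. The power law is carried by the corners of the untouched polygon, whose height is about $hg^2/8$. It can be seen only while this height exceeds the grain size. For $\delta=8^\circ$ the height is already below $0.25\%$ of the radius after one turn, so a test would need very fine grains or a material with a much larger $\delta$.

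To summarize, avalanche mixing with a finite $\delta$ obeys the explicit equation (\ref{main}) at any filling. Near half filling, Eq.~(\ref{result}) joins the two previously known laws and gives the position, shape and height of the resonance peaks. Above half filling, the relaxation is exponential only when $\delta$ is commensurate with a full turn, and for almost all other $\delta$ it follows the law $t^{-2+o(1)}$.

\end{document}
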